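\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{M-1}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\Large\bf A short variational proof of existence for a\\[0.5ex] phase-field model of 3D-grain boundary motion}
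\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\bf Abstract.}
Moll, Shirakawa and Watanabe proved that the quaternion version of the Kobayashi--Warren model for polycrystals has weak solutions which satisfy the energy inequality and a maximum principle. We give a short and self-contained proof of their theorem. We minimize one weighted space-time functional among sphere-valued maps and let one parameter tend to zero. The maximum principle follows by composing the minimizer with a $1$-Lipschitz map, the energy inequality by reparametrizing time, and the singular terms are identified with a single truncated test function.

\section{Introduction}

The Kobayashi--Warren--Carter model \cite{KWC} describes a planar polycrystal by an orientation order $\eta$ and an orientation angle. In three dimensions the orientation is a rotation \cite{KW}, which can be represented by a unit quaternion \cite{PBG}. Allowing a sphere of any dimension, one is led to the free energy
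\begin{equation}\label{energy}
\F(\eta,\bu):=\int_\Omega\Bigl(\frac12|\nabla\eta|^2+G(\eta)+\alpha(\eta)|\nabla\bu|+\frac{\kappa^2}{2}|\nabla\bu|^2\Bigr)dx,
\qquad \bu:\Omega\to\Sph .
\end{equation}
With $g=G'$, its $L^2$-gradient flow is formally the following system.

\paragraph{System (P):}
\[
\begin{cases}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|\nabla\bu|=0 &\text{in }(0,T)\times\Omega,\\[0.5ex]
\partial_t\bu-\dv Z=(Z:\nabla\bu)\,\bu,\qquad Z=\alpha(\eta)\dfrac{\nabla\bu}{|\nabla\bu|}+\kappa^2\nabla\bu &\text{in }(0,T)\times\Omega,\\[1.5ex]
\nabla\eta\cdot\mathbf n_\Gamma=0,\quad Z\,\mathbf n_\Gamma=0&\text{on }(0,T)\times\partial\Omega,\\[0.5ex]
\eta(0)=\eta_0,\quad \bu(0)=\bu_0&\text{in }\Omega.
\end{cases}
\]

Existence of solutions to (P) is the Main Theorem of Moll, Shirakawa and Watanabe \cite{MSW}. Their proof smooths the norm, relaxes the constraint by a Ginzburg--Landau term, and adds an $(N+1)$-Laplacian so that the maximum principle can be proved for continuous solutions in polar coordinates. The resulting problem is solved by nonlinear semigroups, after its subdifferential has been characterized through Mosco convergence. Three successive limits follow, each relying on a compactness lemma for gradients taken from the theory of $p$-harmonic flows \cite{CHH,BFP}. The same authors have since studied large-time behavior \cite{MSW2} and anisotropic energies \cite{MSW3}. We have not seen the full texts of these two papers, and our comparisons refer to \cite{MSW}.

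Here we keep the constraint $|\bu|=1$ throughout and minimize
\[
\int_0^\infty\frac{e^{-t/\eps}}{\eps}\Bigl(\frac{\eps}{2}\|\partial_tU\|_{L^2(\Omega)}^2+\F_\eps(U)\Bigr)dt
\]
over trajectories $U=[\eta,\bu]$ that start at the initial datum. The energy $\F_\eps$ is $\F$ with $|\nabla\bu|$ replaced by $\sqrt{\eps^2+|\nabla\bu|^2}$. A minimizer exists by the direct method, and only the limit $\eps\to0$ remains. No theory of evolution equations is needed. Nor do we need a compactness lemma for gradients, since it is enough to identify two weak limits. The only compactness theorem used, apart from weak compactness, is Rellich's.

The individual devices are known. The functional above is the weighted energy-dissipation functional, which goes back to Ilmanen \cite{Ilm}; see \cite{MS} for gradient flows in Hilbert spaces. Our energy estimate is the inner variation argument of Serra and Tilli \cite{ST}, in the form given for gradient flows by Rossi, Savar\'e, Segatti and Stefanelli \cite{RSSS}. The closest uses of this method that we know are by Lin, Segatti, Sire and Wang \cite{LSSW}, for the harmonic map flow into CAT(0) spaces, and by Geng and Wang \cite{GW}, for wave maps into spheres. Confining a minimizer by a length-decreasing retraction is classical for harmonic maps \cite{Jost}. Testing with truncations when the right-hand side is only bounded in $L^1$ is the idea of Boccardo and Murat \cite{BM}, and it also underlies \cite{CHH}. Antisymmetric test functions are the wedge product technique of Chen \cite{Chen} and Shatah \cite{Sha}, which is used in \cite{BFP,MSW} as well. Our contribution is to combine these devices into a short proof for the coupled singular system (P).

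The paper is organized as follows. Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:main} states the assumptions and the Main Theorem. Section~\ref{sec:app} solves the approximating problem. Section~\ref{sec:proof} passes to the limit.

\section{Preliminaries}\label{sec:pre}

For a bounded Lipschitz domain $\Omega\subset\R^N$ and $S>0$ we write $\Omega_S:=(0,S)\times\Omega$ and
\[
\X:=L^2(\Omega;\R\times\R^M),\qquad \W:=H^1(\Omega;\R\times\R^M).
\]
An element $U$ of $H^1(\Omega_S;\R\times\R^M)$ is identified with a continuous curve $[0,S]\to\X$. The map $U\mapsto U(0)$ is bounded and linear, so initial values are preserved under weak limits. The symbol $\nabla$ denotes the spatial gradient. Thus $\nabla\bu$ is the $M\times N$ matrix with columns $\partial_i\bu$, and $Z_i$ denotes the $i$-th column of such a matrix $Z$. The Euclidean product of matrices is written $Z:W$, with norm $|\cdot|$. We put
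\[
\mathrm{Sgn}(W):=\{B\in\R^{MN}: |B|\le1,\ B:W=|W|\},
\]
which is $\{W/|W|\}$ if $W\ne0$ and the closed unit ball if $W=0$. For $\mathbf a,\mathbf b\in\R^M$ we identify $\mathbf a\wedge\mathbf b\in\Lambda_2(\R^M)$ with the antisymmetric matrix $\mathbf a\otimes\mathbf b-\mathbf b\otimes\mathbf a$, so that
\begin{equation}\label{wedge}
(\mathbf a\wedge\mathbf b)\,\mathbf c=(\mathbf b\cdot\mathbf c)\,\mathbf a-(\mathbf a\cdot\mathbf c)\,\mathbf b .
\end{equation}

We use three textbook facts about Sobolev functions on a bounded open set. The space $H^1\cap L^\infty$ is an algebra. If $v\in H^1$ is scalar or vector valued and $R$ is $1$-Lipschitz, then $R(v)\in H^1$ and $|\partial R(v)|\le|\partial v|$ a.e., for each partial derivative $\partial$. If $v$ is scalar, its truncation at the levels $\pm\delta$ has derivatives $\chi_{\{|v|<\delta\}}\partial v$.

\section{Main Theorem}\label{sec:main}

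We make the following assumptions.
\begin{description}
\item[(A0)] $1<N\in\N$, $1<M\in\N$, $\kappa>0$ and $0<T<\infty$.
\item[(A1)] $\Omega\subset\R^N$ is a bounded Lipschitz domain.
\item[(A2)] $0\le G\in C^1(\R)$, the function $g:=G'$ is Lipschitz, and $g(0)\le0\le g(1)$.
\item[(A3)] $0<\alpha\in C^1(\R)$ is Lipschitz, and $\alpha'(0)\le0\le\alpha'(1)$.
\item[(A4)] $U_0=[\eta_0,\bu_0]\in\W$, with $|\bu_0|=1$ a.e.\ in $\Omega$.
\end{description}
These follow from the assumptions of \cite{MSW}, where in particular $\alpha$ is convex with $\alpha'(0)=0$. We regard $\F$ as a functional on $\X$, equal to $+\infty$ unless $[\eta,\bu]\in\W$ and $|\bu|=1$ a.e. For $r\in(0,1)$ let $\Sph_{+,r}:=\{\bp\in\Sph:p_1\ge r\}$.

\begin{defn}\label{def}
A pair $U=[\eta,\bu]\in W^{1,2}(0,T;\X)\cap L^\infty(0,T;\W)$ is a \emph{solution to} (P) if $U(0)=U_0$, $|\bu|=1$ a.e.\ in $\Omega_T$, and there is $\B\in L^\infty(\Omega_T;\R^{MN})$ with $\B\in\mathrm{Sgn}(\nabla\bu)$ a.e.\ such that, with
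\[
Z:=\alpha(\eta)\B+\kappa^2\nabla\bu,\qquad \mu:=Z:\nabla\bu\in L^1(\Omega_T),
\]
the following identities hold for a.e.\ $t\in(0,T)$:
\begin{align}
\int_\Omega\Bigl[\bigl(\partial_t\eta+g(\eta)+\alpha'(\eta)|\nabla\bu|\bigr)\varphi+\nabla\eta\cdot\nabla\varphi\Bigr]dx&=0
&&\forall\,\varphi\in H^1(\Omega),\label{S1}\\
\int_\Omega\bigl[\partial_t\bu\cdot\bpsi+Z:\nabla\bpsi-\mu\,\bu\cdot\bpsi\bigr]dx&=0
&&\forall\,\bpsi\in C^1(\overline\Omega;\R^M).\label{S2}
\end{align}
\end{defn}

\noindent
{\bf Main Theorem.}
Under (A0)--(A4), the system (P) has a solution $U=[\eta,\bu]$ with all of the following properties.
\begin{description}
\item[(I)] For every $s\in[0,T]$,
\begin{equation}\label{EI}
\F(U(s))+\int_0^s\|\partial_tU(t)\|_\X^2\,dt\le\F(U_0).
\end{equation}
\item[(II)] $\dv Z\in L^2(0,T;L^1(\Omega;\R^M))$, and
\[
(\dv Z)\wedge\bu=\dv(Z\wedge\bu)\in L^2(0,T;L^2(\Omega;\Lambda_2(\R^M))),
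\]
where $\dv(Z\wedge\bu):=\sum_i\partial_i(Z_i\wedge\bu)$.
\item[(III)] If $0\le\eta_0\le1$ a.e.\ in $\Omega$, then $0\le\eta\le1$ a.e.\ in $\Omega_T$. If $\bu_0\in\Sph_{+,r}$ a.e.\ in $\Omega$ for a given $r\in(0,1)$, then $\bu\in\Sph_{+,r}$ a.e.\ in $\Omega_T$.
\end{description}

\begin{rem}
This is the Main Theorem of \cite{MSW}, with two points of its statement made explicit. First, the bound $0\le\eta\le1$ is part of the definition of solution there. Since $\eta\in C([0,T];L^2(\Omega))$, this bound requires $0\le\eta_0\le1$, which is a tacit hypothesis in \cite{MSW}. We have moved the bound to (III), so that every $\eta_0\in H^1(\Omega)$ is covered. Second, the term $\kappa^2\nabla\bu$ is missing from the flux in the weak formulation displayed in \cite[Definition~1]{MSW}. This is a misprint: the term is present in the system and in the identity proved in \cite[Section~5.4]{MSW}, and without it testing with $\bu$ would force $\nabla\bu=0$.
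\end{rem}

\begin{rem}\label{rem:mod}
When $0\le\eta_0\le1$, the values of $G$ and $\alpha$ outside $[0,1]$ play no role in the conclusions. In that case we replace both functions on $(-\infty,0)$ and on $(1,\infty)$ by their tangent lines at $0$ and at $1$. By the sign conditions, (A2) and (A3) remain true, and in addition
\begin{equation}\label{mono}
G(P(s))\le G(s),\qquad \alpha(P(s))\le\alpha(s),\qquad\text{where }P(s):=\min\{\max\{s,0\},1\}.
\end{equation}
\end{rem}

\section{Approximating problem}\label{sec:app}

For $\eps\ge0$ let $f_\eps(W):=\sqrt{\eps^2+|W|^2}$, and define $\F_\eps$ like $\F$, with $\alpha(\eta)f_\eps(\nabla\bu)$ in place of $\alpha(\eta)|\nabla\bu|$. Then $\F=\F_0\le\F_\eps$, the value $\F_\eps(U_0)$ is finite, and $\F_\eps(U_0)\downarrow\F(U_0)$ as $\eps\downarrow0$. Let $\mathcal A$ be the set of maps $U:(0,\infty)\times\Omega\to\R\times\Sph$ that are of class $H^1$ on every $\Omega_S$ and satisfy $U(0)=U_0$.

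\paragraph{\boldmath Problem (P)$_\eps$:} for $\eps>0$, minimize over $U\in\mathcal A$ the functional
\[
\J_\eps(U):=\int_0^\infty\frac{e^{-t/\eps}}{\eps}\Bigl(\frac\eps2\|\partial_tU(t)\|_\X^2+\F_\eps(U(t))\Bigr)dt .
\]

Our test functions come from the space $\T$ of all functions in $H^1(\Omega_T)\cap L^\infty(\Omega_T)$ that vanish for $t$ near $0$ and near $T$. They are extended by zero for $t>T$. No condition is imposed on $\partial\Omega$.

\begin{thm}\label{thm:app}
For every $\eps>0$, Problem (P)$_\eps$ has a minimizer $U=[\eta,\bu]$ with the following properties.
\begin{description}
\item[(i)] $U$ satisfies item (III) of the Main Theorem.
\item[(ii)] Put
\[
Z_\eps:=\alpha(\eta)\frac{\nabla\bu}{f_\eps(\nabla\bu)}+\kappa^2\nabla\bu,\qquad
\mu_\eps:=Z_\eps:\nabla\bu+\eps|\partial_t\bu|^2 .
\]
Then, for all $\varphi\in\T$ and $\bpsi\in\T^M$,
\begin{gather}
\int_{\Omega_T}\Bigl[\bigl(\partial_t\eta+g(\eta)+\alpha'(\eta)f_\eps(\nabla\bu)\bigr)\varphi+\nabla\eta\cdot\nabla\varphi+\eps\,\partial_t\eta\,\partial_t\varphi\Bigr]=0,\label{EL1}\\
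\int_{\Omega_T}\bigl[\partial_t\bu\cdot\bpsi+Z_\eps:\nabla\bpsi+\eps\,\partial_t\bu\cdot\partial_t\bpsi\bigr]=\int_{\Omega_T}\mu_\eps\,\bu\cdot\bpsi.\label{EL2}
\end{gather}
\item[(iii)] $\int_0^\infty\|\partial_tU\|_\X^2\,dt\le\F_\eps(U_0)$, and for a.e.\ $s>0$,
\begin{equation}\label{EIeps}
\F_\eps(U(s))+\int_0^s\|\partial_tU\|_\X^2\,dt\le\F_\eps(U_0)+\frac\eps2\|\partial_tU(s)\|_\X^2 .
\end{equation}
\end{description}
\end{thm}

\subsection{Proof of Theorem \ref{thm:app}}

\begin{lem}\label{lem:lsc}
For every $\eps\ge0$, the functional $\F_\eps$ is lower semicontinuous on $\X$.
\end{lem}

\begin{proof}
Let $[\eta_j,\bu_j]\to[\eta,\bu]$ in $\X$ with bounded energies. Then the convergence is also weak in $\W$, and $|\bu|=1$. By (A2) and (A3), $G(\eta_j)\to G(\eta)$ in $L^1(\Omega)$ and $\alpha(\eta_j)\to\alpha(\eta)$ in $L^2(\Omega)$. So we may replace $\eta_j$ by $\eta$ inside $G$ and $\alpha$, with an error that tends to zero. What remains is a continuous convex functional of $(\nabla\eta_j,\nabla\bu_j)\in L^2$, and such a functional is weakly lower semicontinuous.
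\end{proof}

\paragraph{Existence of a minimizer.}
The constant trajectory gives $\inf_{\mathcal A}\J_\eps\le\F_\eps(U_0)$. On each $\Omega_S$, the functional $\J_\eps$ controls the $L^2$-norms of $\partial_tU$ and $\nabla U$, and hence also that of $U$, because $U(0)=U_0$. By Rellich's theorem and a diagonal argument, some minimizing sequence converges weakly in every $H^1(\Omega_S)$, and in $\X$ for a.e.\ $t$. Its limit lies in $\mathcal A$. The limit is a minimizer, by weak lower semicontinuity for the term with $\partial_tU$, and by Lemma~\ref{lem:lsc} and Fatou's lemma for the term with $\F_\eps$.

\paragraph{Proof of (i).}
If $0\le\eta_0\le1$, replace $\eta$ by $P(\eta)$. This keeps the initial value and, by \eqref{mono}, increases no term of $\J_\eps$.

If $\bu_0\in\Sph_{+,r}$, write $\bp=(p_1,\bp')\in\R\times\R^{M-1}$ and let
\[
R(\bp):=\bigl(\max\{|p_1|,r\},\ \pi(\bp')\bigr),
\]
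where $\pi$ is the nearest-point projection of $\R^{M-1}$ onto the closed ball of radius $\sqrt{1-r^2}$ about the origin. The two entries are $1$-Lipschitz functions of $p_1$ and of $\bp'$ respectively, so $R$ is $1$-Lipschitz. For $|\bp|=1$,
\[
R(\bp)=(|p_1|,\bp')\ \text{ if }|p_1|\ge r,\qquad
R(\bp)=\Bigl(r,\sqrt{1-r^2}\,\frac{\bp'}{|\bp'|}\Bigr)\ \text{ if }|p_1|<r .
\]
Hence $R$ maps $\Sph$ into $\Sph_{+,r}$ and fixes every point of $\Sph_{+,r}$. Replacing $\bu$ by $R(\bu)$ therefore keeps the initial value and increases no term of $\J_\eps$.

After these replacements we have a minimizer that satisfies (i). Items (ii) and (iii) hold for every minimizer, as we now show.

\paragraph{Proof of (ii).}
Put $\tilde\varphi:=\eps e^{t/\eps}\varphi$ and $\tilde\bpsi:=\eps e^{t/\eps}\bpsi$. For small $|\lambda|$, the pair
\[
\eta_\lambda:=\eta+\lambda\tilde\varphi,\qquad \bu_\lambda:=\frac{\bu+\lambda\tilde\bpsi}{|\bu+\lambda\tilde\bpsi|}
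\]
belongs to $\mathcal A$. Let $\partial$ be any of $\partial_t,\partial_1,\dots,\partial_N$. Since $\tilde\bpsi$ is bounded, both $\partial\bu_\lambda$ and $\frac{d}{d\lambda}\partial\bu_\lambda$ are bounded by $C(|\partial\bu|+|\partial\tilde\bpsi|)$. Together with (A2) and (A3), this allows us to differentiate $\J_\eps(\eta_\lambda,\bu_\lambda)$ under the integral sign. As $\bu\cdot\partial\bu=0$,
\[
\partial\bu\cdot\frac{d}{d\lambda}\Big|_{\lambda=0}\partial\bu_\lambda
=\partial\bu\cdot\partial\bigl(\tilde\bpsi-(\bu\cdot\tilde\bpsi)\bu\bigr)
=\partial\bu\cdot\partial\tilde\bpsi-|\partial\bu|^2\,\bu\cdot\tilde\bpsi .
\]
The factor $\eps e^{t/\eps}$ cancels the weight in $\J_\eps$, and $\eps\,\partial_t\tilde\bpsi=\eps e^{t/\eps}(\bpsi+\eps\,\partial_t\bpsi)$, with the same formula for $\tilde\varphi$. So the vanishing of the derivative at $\lambda=0$ is \eqref{EL1} when $\bpsi=0$, and \eqref{EL2} when $\varphi=0$.

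\paragraph{Proof of (iii).}
Put $K(t):=\frac\eps2\|\partial_tU(t)\|_\X^2$, $E(t):=\F_\eps(U(t))$, and
\[
Y(t):=\int_t^\infty\frac{e^{(t-s)/\eps}}{\eps}\bigl(K(s)+E(s)\bigr)ds .
\]
Then $Y\ge0$ is locally absolutely continuous, $\eps Y'=Y-K-E$, and $Y(0)=\J_\eps(U)\le\F_\eps(U_0)$.

Let $h\in C_c^\infty(0,\infty)$ and $\phi_\lambda(s):=s+\lambda\int_0^sh$. For small $|\lambda|$ this is a diffeomorphism of $[0,\infty)$, so $U\circ\phi_\lambda^{-1}\in\mathcal A$. The substitution $t=\phi_\lambda(s)$ gives
\[
\J_\eps(U\circ\phi_\lambda^{-1})=\int_0^\infty\frac{e^{-\phi_\lambda(s)/\eps}}{\eps}\Bigl(\frac{K(s)}{1+\lambda h(s)}+(1+\lambda h(s))E(s)\Bigr)ds .
\]
This is minimal at $\lambda=0$. Since $h$ and $\int_0^sh$ are bounded, we may differentiate under the integral sign, and Fubini's theorem gives
\[
0=\int_0^\infty\frac{e^{-s/\eps}}{\eps}\Bigl(h\,(E-K)-\frac{K+E}{\eps}\int_0^sh\Bigr)ds
=\int_0^\infty\frac{e^{-s/\eps}}{\eps}\,h\,(E-K-Y)\,ds .
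\]
Thus $Y=E-K$ a.e., and consequently $Y'=-2K/\eps=-\|\partial_tU\|_\X^2$. Integrating,
\[
Y(s)+\int_0^s\|\partial_tU\|_\X^2\,dt=Y(0)\le\F_\eps(U_0)\qquad\text{for all }s\ge0.
\]
The first claim of (iii) follows from $Y\ge0$, and the second from $Y=E-K$. \qed

\section{Proof of Main Theorem}\label{sec:proof}

Take $1\ge\eps_n\downarrow0$, and let $U_n=[\eta_n,\bu_n]$ be the minimizers given by Theorem~\ref{thm:app}. We write $Z_n$ and $\mu_n$ for the corresponding $Z_{\eps_n}$ and $\mu_{\eps_n}$, and set
\[
\rho_n:=f_{\eps_n}(\nabla\bu_n),\qquad \B_n:=\frac{\nabla\bu_n}{\rho_n},\qquad\text{so that}\quad |\B_n|\le1,\quad Z_n=\alpha(\eta_n)\B_n+\kappa^2\nabla\bu_n .
\]
In this section, integrals and function spaces are taken over $\Omega_T$ unless otherwise indicated.

\subsection{A priori estimates and energy inequality}

By Theorem~\ref{thm:app}\,(iii), the quantities $\int_0^T\|\partial_tU_n\|_\X^2\,dt$ and $\int_0^T\F_{\eps_n}(U_n)\,dt$ are bounded. Hence $U_n$ is bounded in $H^1$, $\rho_n$ is bounded in $L^2$, and $\mu_n$ is bounded in $L^1$. Along a subsequence,
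\begin{equation}\label{conv}
\begin{cases}
U_n\to U=[\eta,\bu]\quad\text{weakly in $H^1$, strongly in $L^2$, and a.e.\ in $\Omega_T$},\\[0.5ex]
\B_n\to\B\quad\text{weakly-$*$ in }L^\infty,\qquad \rho_n\to\rho\quad\text{weakly in }L^2,\\[0.5ex]
U_n(s)\to U(s)\ \text{ in }\X\quad\text{and}\quad\eps_n\|\partial_tU_n(s)\|_\X^2\to0,\quad\text{for a.e.\ }s\in(0,T).
\end{cases}
\end{equation}
It follows that $U(0)=U_0$, $|\bu|=1$, $|\B|\le1$, and that (III) holds. Since $\alpha(\eta_n)\to\alpha(\eta)$ in $L^2$, we also have
\begin{equation}\label{Zconv}
Z_n\to Z:=\alpha(\eta)\B+\kappa^2\nabla\bu\quad\text{weakly in }L^2,\qquad Z_i\cdot\bu=0\quad(i=1,\dots,N).
\end{equation}
The last identity is the limit of $Z_{n,i}\cdot\bu_n=0$.

Let $n\to\infty$ in \eqref{EIeps}, using $\F\le\F_{\eps_n}$, Lemma~\ref{lem:lsc} and \eqref{conv}. This gives \eqref{EI} for a.e.\ $s$. Because $U\in C([0,T];\X)$, Lemma~\ref{lem:lsc} extends it to every $s\in[0,T]$. This proves (I), and shows that $U\in W^{1,2}(0,T;\X)\cap L^\infty(0,T;\W)$.

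\subsection{Identification of the singular terms}

\begin{lem}\label{lem:key}
We have $\B:\nabla\bu=|\nabla\bu|=\rho$ a.e.\ in $\Omega_T$. In particular, $\B\in\mathrm{Sgn}(\nabla\bu)$ a.e.
\end{lem}

\begin{proof}
The convex constraint $|\nabla\bu_n|\le\rho_n$ is preserved under weak limits, so $\B:\nabla\bu\le|\nabla\bu|\le\rho$. Since $\alpha>0$, it suffices to prove that
\begin{equation}\label{goal}
\int\zeta\,\alpha(\eta)\,(\rho-\B:\nabla\bu)\le0\qquad\text{for every }\zeta=\zeta(t)\in C_c^\infty(0,T),\ \zeta\ge0 .
\end{equation}

Let $\delta_n:=\|\bu_n-\bu\|_{L^2}^{1/2}+\eps_n$. Then $\delta_n\to0$, and by Chebyshev's inequality the measure of $D_n:=\{|\bu_n-\bu|\ge\delta_n\}$ tends to zero. Define $\bw_n$ by truncating each component of $\bu_n-\bu$ at the levels $\pm\delta_n$. Each entry of $\nabla\bw_n$ is either zero or the corresponding entry of $\nabla(\bu_n-\bu)$, and outside $D_n$ it is always the latter. Moreover, $\bw_n$ is bounded in $H^1$ and tends to zero in $L^\infty$, so it tends to zero weakly in $H^1$.

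Take $\bpsi=\zeta\bw_n$ in \eqref{EL2}. The right-hand side tends to zero, because $\mu_n$ is bounded in $L^1$. So do the two terms containing $\partial_t\bu_n$, because $\bw_n\to0$ in $L^\infty$ and $\eps_n\to0$. Hence
\[
\int\zeta\,\alpha(\eta_n)\,\B_n:\nabla\bw_n+\kappa^2\int\zeta\,\nabla\bu_n:\nabla\bw_n\longrightarrow0 .
\]
Now $\nabla\bu_n:\nabla\bw_n=|\nabla\bw_n|^2+\nabla\bu:\nabla\bw_n$, and $\int\zeta\,\nabla\bu:\nabla\bw_n\to0$. So the first integral has upper limit at most $0$. In that integral we may replace $\alpha(\eta_n)$ by $\alpha(\eta)$ and $\bw_n$ by $\bu_n-\bu$. Indeed, since $|\B_n|\le1$, the error is at most
\[
\|\zeta\|_{L^\infty}\Bigl(\|\alpha(\eta_n)-\alpha(\eta)\|_{L^2}+\|\alpha(\eta)\|_{L^2(D_n)}\Bigr)\|\nabla(\bu_n-\bu)\|_{L^2}\longrightarrow0 .
\]
Therefore
\[
\limsup_{n\to\infty}\int\zeta\,\alpha(\eta)\,\bigl(\B_n:\nabla\bu_n-\B_n:\nabla\bu\bigr)\le0 .
\]
Finally, $\B_n:\nabla\bu_n=\rho_n-\eps_n^2/\rho_n\ge\rho_n-\eps_n$, so \eqref{goal} follows from the second line of \eqref{conv}.
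\end{proof}

\subsection{The limit as $\eps\to0$ in the equations}

\paragraph{The equation for $\eta$.}
By \eqref{conv}, (A2) and (A3), we have $g(\eta_n)\to g(\eta)$ and $\alpha'(\eta_n)\to\alpha'(\eta)$ in $L^2$. By Lemma~\ref{lem:key}, $\rho_n\to|\nabla\bu|$ weakly in $L^2$. So \eqref{EL1} gives
\begin{equation}\label{lim1}
\int\Bigl[\bigl(\partial_t\eta+g(\eta)+\alpha'(\eta)|\nabla\bu|\bigr)\varphi+\nabla\eta\cdot\nabla\varphi\Bigr]=0\qquad\text{for all }\varphi\in\T .
\end{equation}

\paragraph{The equation for $\bu$.}
Let $A$ be an antisymmetric $M\times M$ matrix with entries in $\T$, and take $\bpsi=A\bu_n$ in \eqref{EL2}. Since $Z_{n,i}$ is a scalar multiple of $\partial_i\bu_n$, antisymmetry gives
\[
\bu_n\cdot A\bu_n=\partial_t\bu_n\cdot A\,\partial_t\bu_n=Z_{n,i}\cdot A\,\partial_i\bu_n=0 .
\]
What is left of \eqref{EL2} is
\[
\int\Bigl[\partial_t\bu_n\cdot A\bu_n+\sum_{i=1}^NZ_{n,i}\cdot(\partial_iA)\bu_n+\eps_n\,\partial_t\bu_n\cdot(\partial_tA)\bu_n\Bigr]=0 .
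\]
By dominated convergence, $A\bu_n\to A\bu$ and $(\partial_iA)\bu_n\to(\partial_iA)\bu$ in $L^2$. With \eqref{conv} and \eqref{Zconv} we obtain
\begin{equation}\label{anti}
\int\Bigl[\partial_t\bu\cdot A\bu+\sum_{i=1}^NZ_i\cdot(\partial_iA)\bu\Bigr]=0 .
\end{equation}
Given $\bpsi\in\T^M$, choose $A=\bpsi\wedge\bu$, whose entries lie in $\T$. By \eqref{wedge} and $|\bu|=1$,
\[
A\bu=\bpsi-(\bpsi\cdot\bu)\,\bu,\qquad
(\partial_iA)\bu=\partial_i\bpsi-(\partial_i\bpsi\cdot\bu)\,\bu-(\bpsi\cdot\bu)\,\partial_i\bu .
\]
Both $\partial_t\bu$ and $Z_i$ are orthogonal to $\bu$, so \eqref{anti} becomes
\begin{equation}\label{lim2}
\int\bigl[\partial_t\bu\cdot\bpsi+Z:\nabla\bpsi-\mu\,\bu\cdot\bpsi\bigr]=0,\qquad \mu:=Z:\nabla\bu=\alpha(\eta)|\nabla\bu|+\kappa^2|\nabla\bu|^2 .
\end{equation}

\paragraph{Conclusion.}
In \eqref{lim1} and \eqref{lim2}, use products of a function in $C_c^\infty(0,T)$ with a member of a countable dense subset of $C^1(\overline\Omega)$ or $C^1(\overline\Omega;\R^M)$. Since $C^1(\overline\Omega)$ is dense in $H^1(\Omega)$, this gives \eqref{S1} and \eqref{S2} for all $t$ outside one null set. Hence $U$ is a solution to (P).

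It remains to check (II). By \eqref{EI}, $\|\mu(t)\|_{L^1(\Omega)}\le2\F(U_0)$ for a.e.\ $t$. So \eqref{lim2} gives
\[
\dv Z=\partial_t\bu-\mu\bu\in L^2(0,T;L^1(\Omega;\R^M)),\qquad (\dv Z)\wedge\bu=\partial_t\bu\wedge\bu\in L^2 .
\]
Finally, $\mathbf a\cdot A\mathbf b=\frac12A:(\mathbf a\wedge\mathbf b)$ for antisymmetric $A$. Thus \eqref{anti} says that $\dv(Z\wedge\bu)=\partial_t\bu\wedge\bu$ as well. The Main Theorem is proved. \qed

\begin{thebibliography}{99}\small

\bibitem{BFP} J.\,W. Barrett, X. Feng, A. Prohl, On $p$-harmonic map heat flows for $1\le p<\infty$ and their finite element approximations, \emph{SIAM J. Math. Anal.} 40 (2008); arXiv:0712.2528.

\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{Chen} Y. Chen, The weak solutions to the evolution problems of harmonic maps, \emph{Math. Z.} 201 (1989), 69--74.

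\bibitem{CHH} Y. Chen, M.-C. Hong, N. Hungerb\"uhler, Heat flow of $p$-harmonic maps with values into spheres, \emph{Math. Z.} 215 (1994), 25--35.

\bibitem{GW} Z. Geng, C. Wang, On variational approximations for wave maps, arXiv:2605.17536.

\bibitem{Ilm} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no.~520.

\bibitem{Jost} J. Jost, Existence proofs for harmonic mappings with the help of a maximum principle, \emph{Math. Z.} 184 (1983), 489--496.

\bibitem{KW} R. Kobayashi, J.\,A. Warren, Modeling the formation and dynamics of polycrystals in 3D, \emph{Physica A} 356 (2005), 127--132.

\bibitem{KWC} R. Kobayashi, J.\,A. Warren, W.\,C. Carter, A continuum model of grain boundaries, \emph{Physica D} 140 (2000), 141--150.

\bibitem{LSSW} F.-H. Lin, A. Segatti, Y. Sire, C. Wang, Heat flow of harmonic maps into CAT(0)-spaces, arXiv:2601.18046.

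\bibitem{MS} A. Mielke, U. Stefanelli, Weighted energy-dissipation functionals for gradient flows, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 52--85.

\bibitem{MSW} S. Moll, K. Shirakawa, H. Watanabe, Existence of solutions to a phase-field model of 3D-grain boundary motion governed by a regularized 1-harmonic type flow, arXiv preprint, June 2022. Our references to its statements follow this version.

\bibitem{MSW2} S. Moll, K. Shirakawa, H. Watanabe, Large-time behavior for a phase-field system of 3D-grain boundary motion, \emph{SIAM J. Math. Anal.} (2024).

\bibitem{MSW3} S. Moll, K. Shirakawa, H. Watanabe, Existence and uniqueness results for phase-field systems of grain boundary motion with 3D-crystalline orientation, \emph{Interfaces Free Bound.}, \url{https://ems.press/journals/ifb/articles/14299786}.

\bibitem{PBG} T. Pusztai, G. Bortel, L. Gr\'an\'asy, Phase field theory of polycrystalline solidification in three dimensions, \emph{Europhys. Lett.} 71 (2005), 131--137.

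\bibitem{RSSS} R. Rossi, G. Savar\'e, A. Segatti, U. Stefanelli, Weighted energy-dissipation principle for gradient flows in metric spaces, \emph{J. Math. Pures Appl.} 127 (2019), 1--66; arXiv:1801.04988.

\bibitem{ST} E. Serra, P. Tilli, Nonlinear wave equations as limits of convex minimization problems: proof of a conjecture by De Giorgi, \emph{Ann. of Math.} 175 (2012), 1551--1574.

\bibitem{Sha} J. Shatah, Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model, \emph{Comm. Pure Appl. Math.} 41 (1988), 459--469.

\end{thebibliography}

\end{document}
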